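\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{bekezdes}[equation]{}

\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\bP}{\mathbb P}\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cJ}{\mathcal J}\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
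\newcommand{\bt}{\mathbf t}\newcommand{\bx}{\mathbf x}\newcommand{\bc}{\mathbf c}
\newcommand{\hh}{\mathfrak h}\newcommand{\pp}{\mathfrak p}\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dv}{div}

\title{Rationality of the Poincar\'e series of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, divisorial filtration, Poincar\'e series,
Brill--Noether loci, D--finite series, undecidability}
\subjclass[2020]{Primary 32S05, 32S25; Secondary 14J17, 14H51, 11U05}

\begin{abstract}
We characterize the normal surface singularities with rational homology sphere link whose
multivariable Poincar\'e series are rational on every resolution. This happens exactly when all
their Brill--Noether loci are finite unions of affine subspaces, and it can be tested on the
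canonical systems of the exceptional cycles. In all other cases some Poincar\'e series is not even
D--finite. Elliptic singularities pass the test, and hypersurfaces of multiplicity at least five
fail it. For hypersurfaces of multiplicity at least six, rationality fails whatever the link is.
For one prescribed resolution the problem is undecidable, already for $x^2=y^5+z^{11}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A resolution $\tX$ of a complex normal surface singularity $(X,o)$ filters the local ring by the
vanishing orders along the exceptional curves. The Poincar\'e series $\cP_0(\bt)$ encodes the
colengths of all the ideals of this filtration. If the link is a rational homology sphere
($\Q HS^3$), then it has an equivariant refinement $\cP(\bt)$ and a motivic refinement
$\cP(\bL,\bt)$.

Closed formulae are known for rational singularities \cite{CDG}, for suitable resolutions of
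minimally elliptic and splice quotient singularities \cite{N1,N2}, and for cusps \cite{NNcusp}.
All of them are rational functions. In \cite{NNcusp} Nagy and N\'emethi propose to look for such
formulae for other analytic types. Here we study the question that comes first: for which
singularities does a rational expression exist at all?

\begin{bekezdes}
The main earlier result is due to Cutkosky, Herzog and Reguera \cite{CHR}. They prove rationality
when $\Pic^0(\tX)$ is a semi--abelian variety, and they show by an example that it can fail without
this hypothesis. For a $\Q HS^3$ link one has $\Pic^0(\tX)=\C^{p_g}$, so among these germs their
theorem covers only the rational ones.
\end{bekezdes}

\subsection{}
Our main result, Theorem \ref{th:main}, gives a necessary and sufficient condition for all germs
with $\Q HS^3$ link. It says that the following properties are equivalent.
\begin{enumerate}
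\item The three series are rational on every resolution.
\item $\cP_0(\bt)$ is D--finite on every good resolution.
\item For every exceptional cycle $Z$, the loci $\{h^1\geq k\}$ in each component of $\Pic(Z)$ are
finite unions of affine subspaces.
\item If the dualizing sheaf of a cycle $Z$ is globally generated, then a general canonical divisor
has at most one point on each component of $Z$, and its part $H$ at such a point attains Clifford's
bound:
$$h^0(\cO_Z(H))-h^0(\cO_Z)=\tfrac12\deg H.$$
\end{enumerate}
To test (4) one needs only a number of blow--ups bounded in terms of the graph
(Remark \ref{rem:finite}).

It follows that the series of an elliptic singularity with $\Q HS^3$ link are always rational.
In the other direction, the failure of rationality turns out to be common. Each of the following
germs has a resolution on which $\cP_0(\bt)$ is not D--finite (see \ref{ss:appl}):
\begin{itemize}
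\item any isolated hypersurface singularity in $\C^3$ of multiplicity $\geq 6$, with arbitrary link;
\item any hypersurface singularity of multiplicity $\geq5$ with $\Q HS^3$ link (this bound is sharp);
\item any analytic structure on a tree of rational curves that has a vertex of valency
$\geq 4-E_v^2$.
\end{itemize}

It is essential that all resolutions are considered together. In section \ref{s:fixed} we prove
that no algorithm decides whether the series of a given resolution of $x^2=y^5+z^{11}$ is rational.
We also exhibit a double point whose series is not D--finite on any resolution, including the
minimal one. For links with positive first Betti number we obtain obstructions, but not a
classification.

\begin{bekezdes}
The reduction of rationality questions to finitely generated subgroups of Picard groups is the
method of \cite{CS,CHR}. Brill--Noether loci of surface singularities were introduced in
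\cite{NNI}. Their linearity was shown in \cite{NNIII} for the minimal resolution of an elliptic
germ, provided that this resolution is good. The blow--ups of \ref{ss:real} are of the kind used in
\cite{OWY,NNO} to construct ideals with prescribed cohomology. On power series we rely on Bell and
Chen \cite{BC}, who also deduce an undecidability statement for generating functions from Hilbert's
tenth problem. The main new steps are Proposition \ref{prop:real}, which makes every
Brill--Noether locus visible in some Poincar\'e series, and the implications
$(2)\Rightarrow(4)\Rightarrow(3)$.
\end{bekezdes}

\section{Preliminaries regarding series and cycles}

\subsection{Definitions, notations}
We represent $(X,o)$ by a small contractible Stein space, which we shrink when needed. Let
$\tX\to X$ be a resolution with exceptional curve $E=\sum_{v\in\cV}E_v$, and write
$E_I=\sum_{v\in I}E_v$. The resolution is \emph{good} if $E$ has simple normal crossings. In that
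case the link is a $\Q HS^3$ if and only if $E$ is a tree of rational curves.

Let $L=\oplus_v\Z E_v$, and let $L'$ be the dual lattice, with basis $E_v^*$ given by
$(E_v^*,E_w)=-\delta_{vw}$. Put $\N=\Z_{\geq0}$, $\cS'=\sum_v\N E_v^*\simeq\N^{\cV}$ and
$\cS=\cS'\cap L$. Let $K$ be the canonical class and $\chi(l')=-(l',l'+K)/2$. The germ is rational
or elliptic if and only if $\chi\geq 0$ on $L_{>0}$, on one and then on every resolution.
We use the Grauert--Riemenschneider vanishing theorem in the form
\begin{equation}\label{eq:GR}
H^1(\tX,\cM)=0\quad\text{if }\ \deg\cM|_{E_v}\geq (K,E_v)\ \text{ for all } v.
\end{equation}

\begin{lemma}\label{lem:face}
There are $Z=\sum z_vE_v\geq E$ and $N\in\N$ with the following property. Let $\cM\in\Pic(\tX)$
have degree $\geq0$ on every $E_v$, and degree $\geq N$ for $v\in I$. Then
$h^1(\tX,\cM)=h^1(Z^I,\cM)$, where $Z^I=\sum_{v\notin I}z_vE_v$.
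\end{lemma}
\begin{proof}
Choose $Z$ with $(Z+K,E_v)\leq0$ for all $v$. Then $h^1(\tX,\cM)=h^1(Z,\cM)$ by (\ref{eq:GR}).
The kernel of $\cM|_Z\to\cM|_{Z^I}$ is filtered by sheaves $\cM(-l)|_{E_v}$ with $v\in I$ and
$0\leq l\leq Z$. These have no $H^1$ if $N$ is large.
\end{proof}

\subsection{The series of the divisorial filtration}
For $l\in\cS$ and $I\subset\cV$ set
$$\dd_I(l)=\dim\frac{H^0(\cO_{\tX}(-l-E_I))}{H^0(\cO_{\tX}(-l-E))},\qquad
\pp(l)=\sum_I(-1)^{|I|}\dd_I(l),\qquad \cP_0(\bt)=\sum_{l\in\cS}\pp(l)\bt^l.$$
For $l\in L_{\geq0}$, the colength $\hh(l)$ of $H^0(\cO_{\tX}(-l))$ in $\cO_{X,o}$ satisfies
(cf. \cite{N1})
\begin{equation}\label{eq:h}
\hh(l)=\sum_{a\in\cS,\ a\not\geq l}\pp(a)=\chi(l)+p_g-h^1(\cO_{\tX}(-l)).
\end{equation}
This holds for any link and any resolution. Indeed, $\pp(a)$ is the Euler characteristic of the
projectivized set of high order jets of functions with vanishing orders exactly $a$, which gives the
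first equality. The sum is finite since all coefficients of each $E_v^*$ are positive. The second
equality is Riemann--Roch.

If the link is a $\Q HS^3$, then $l\mapsto\cO_{\tX}(l)$ extends uniquely to a homomorphism
$L'\to\Pic(\tX)$. Hence $\dd_I$ and $\pp$ are defined on $\cS'$, and (cf. \cite{NNcusp})
$$\cP(\bt)=\sum_{l'\in\cS'}\pp(l')\bt^{l'},\qquad
\cP(\bL,\bt)=\frac1{\bL-1}\sum_{l'\in\cS'}\sum_I(-1)^{|I|}\,\bL^{\dd_I(l')}\bt^{l'}.$$

\subsection{Rationality and semilinear functions}
A subset of $\N^r$ is \emph{semilinear} if it is a finite union of sets $a+\N b_1+\dots+\N b_k$.
These are exactly the Boolean combinations of sets given by rational linear inequalities and
congruences \cite{GS}. The union can be taken disjoint, with linearly independent $b_i$ in each
term \cite{ES}. We call a function on $\N^r$ semilinear if it has finitely many values and
semilinear level sets.

A power series is \emph{D--finite} if its partial derivatives of all orders span a finite
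dimensional space over the field of rational functions. Rational series are D--finite. The class is
closed under sums, products, Hadamard products, and setting a variable equal to $1$ when each new
coefficient is a finite sum \cite{Li,BC}. Bell and Chen \cite{BC} prove that a D--finite series
with coefficients in $\{0,1\}$ is rational and has semilinear support. Applying polynomials to the
coefficients, we get:
\begin{equation}\label{eq:BC}
\text{a bounded function $\N^r\to\Z$ with D--finite generating series is semilinear.}
\end{equation}

\begin{proposition}\label{prop:semi}
(a) Assume that $\cP_0$ is D--finite. Let $l(n)=l_0+\sum_{i=1}^rn_il_i$ with $l_i\in L_{\geq0}$.
If $n\mapsto h^1(\cO_{\tX}(-l(n)))$ is bounded on $\N^r$, then it is semilinear.

(b) Assume that the link is a $\Q HS^3$ and that $l'\mapsto h^1(\cO_{\tX}(-l'))$ is semilinear on
$\cS'$. Then $\cP(\bL,\bt)$, $\cP(\bt)$ and $\cP_0(\bt)$ are rational.
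\end{proposition}
\begin{proof}
(a) By (\ref{eq:h}) and inclusion--exclusion, $\mathcal H(\bt)=\sum_{l\geq0}\hh(l)\bt^l$ satisfies
$$\mathcal H(\bt)\prod_v(1-t_v)=\sum_{I\neq\emptyset}(-1)^{|I|+1}\,\bt^{E_I}\,
\cP_0(\bt)|_{t_v=1,\ v\notin I}.$$
So it is D--finite. Take the Hadamard product of $\mathcal H(\bt)/\prod_i(1-x_i)$ and
$\bt^{l_0}/\prod_i(1-x_i\bt^{l_i})$, and set all $t_v=1$. The result is $\sum_n\hh(l(n))\bx^n$,
which is therefore D--finite. Since $\chi(l(n))$ is a polynomial in $n$, we conclude by
(\ref{eq:h}) and (\ref{eq:BC}).

(b) For $l'\in\cS'$ let $x_I\in L$ be the smallest cycle with $x_I\geq E_I$ and $l'+x_I\in\cS'$.
By Laufer's algorithm (see \cite{N1}), $\cO_{\tX}(-l'-E_I)$ and $\cO_{\tX}(-l'-x_I)$ have the same
sections. Thus
$$\dd_I(l')=\chi(l'+x_{\cV})-\chi(l'+x_I)+h^1(\cO_{\tX}(-l'-x_I))-h^1(\cO_{\tX}(-l'-x_{\cV})).$$
Each $x_I$ is bounded by the fundamental cycle, and it takes each of its values on a semilinear
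set. So $\cS'$ is a finite disjoint union of semilinear sets on which all $\dd_I$ are affine linear.
We may assume that $\cS$ is a union of some of them. Now sum the geometric series and their
derivatives.
\end{proof}

\subsection{Line bundles on cycles}
From now on a \emph{cycle} is an element $Z=\sum z_vE_v\geq0$ of $L$ on some good resolution, viewed
as a projective scheme. Its \emph{nodes} are the singular points of the reduced curve $|Z|$. Put
$\omega_Z=\cO_Z(K+Z)$ and $V(Z)=H^0(Z,\omega_Z)$. We denote the Serre pairing of $H^1(\cO_Z)$ with
$V(Z)$ by $\langle\,,\rangle$. We say that $\omega\in V(Z)$ \emph{factors through} $\cL\in\Pic(Z)$
if $\omega=st$ with $s\in H^0(\cL)$ and $t\in H^0(\omega_Z\otimes\cL^{-1})$. When a component $E_v$
is fixed, a bar denotes the restriction of a section to $E_v$.

Let $U(Z)\subset H^1(\cO_Z)$ be the first cohomology of the nilradical of $\cO_Z$. For
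$\cL\in\Pic(Z)$ the bundles $\cL_\xi=\cL\otimes\exp\xi$, $\xi\in U(Z)$, form an algebraic family.
So the \emph{Brill--Noether loci}
$$W_k(Z,\cL)=\{\xi\in U(Z)\,:\,h^1(Z,\cL_\xi)\geq k\}$$
are Zariski closed, and they are empty for large $k$. If the link is a $\Q HS^3$, then
$U(Z)=H^1(\cO_Z)$, and $\exp:U(Z)\to\Pic^0(Z)$ is an isomorphism of algebraic groups. For any link,
the restrictions $\Pic(\tX)\to\Pic(Z)$ and $H^1(\cO_{\tX})\to H^1(\cO_Z)$ are onto.

\subsection{Polar cycles and free cycles}\label{ss:polar}
The space $\Omega=H^0(\tX\setminus E,\Omega^2)/H^0(\tX,\Omega^2)$ does not depend on the
resolution. By (\ref{eq:GR}), $V(Z)\subset\Omega$ consists of the classes of forms with poles
bounded by $Z$. The \emph{polar cycle} of a subspace $0\neq V\subset\Omega$ is the smallest $Z$ with
$V\subset V(Z)$. So a cycle $Z>0$ is a polar cycle if and only if some section of $\omega_Z$ has
finitely many zeros. (These are the cohomological cycles of \cite{NNO}.) A \emph{singular base
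point} of $V$ is a singular point of its polar cycle $Z$, as a scheme, where all elements of $V$
vanish as sections of $\omega_Z$. We call $Z>0$ \emph{free} if $\omega_Z$ is globally generated.

Let $\rho$ be the blow--up of $p\in E$, with new curve $E_p$. Put $Z^\#=\rho^*Z-E_p$ if $p\in|Z|$,
and $Z^\#=\rho^*Z$ otherwise. Since $R\rho_*\cO(E_p)=\cO$, we have
\begin{equation}\label{eq:sharp}
R\rho_*\cO_{Z^\#}=\cO_Z,\qquad \omega_{Z^\#}=\rho^*\omega_Z,\qquad V(Z^\#)=V(Z).
\end{equation}

\begin{lemma}\label{lem:polar}
Let $Z$ be the polar cycle of $V$, and $Z'$ its polar cycle after blowing up $p$.

(a) $\chi(Z)\leq0$.

(b) If $p$ is a singular base point of $V$, then $\chi(Z')>\chi(Z)$. Otherwise $Z'=Z^\#$.

(c) If $V(Z)$ has no singular base point, then $Z$ is free.
\end{lemma}
\begin{proof}
(a) One has $-2\chi(Z)=\sum z_v\deg\omega_Z|_{E_v}\geq0$.

(b) By (\ref{eq:sharp}), $Z'=Z^\#-jE_p$ with $j\geq0$. Moreover $j>0$ exactly when $E_p\leq Z^\#$
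and $V$ vanishes on $E_p$, that is, when $p$ is a singular base point. In that case
$\chi(Z')=\chi(Z)+j(j+1)/2$.

(c) Suppose that a smooth point $p$ of $Z$ is a base point. By Riemann--Roch, $\cO_Z(p)$ has a
section $f$ with a pole at $p$. Take $\omega\in V(Z)$ with the least vanishing order at $p$. This
order is finite and positive. Then $f\omega\in V(Z)$ has smaller order, a contradiction.
\end{proof}

In particular, if $V(Z)\neq0$, then after finitely many blow--ups the polar cycle $Z'$ of $V(Z)$ is
free, and $V(Z')=V(Z)$.

\section{The obstruction to rationality}

In this section the link is arbitrary. We call $(X,o)$ \emph{holonomic} if $\cP_0(\bt)$ is
D--finite on every good resolution.

\subsection{Realization of Brill--Noether loci}\label{ss:real}

\begin{proposition}\label{prop:real}
Let $Z>0$ be a cycle on $\tX$, let $\cL\in\Pic(Z)$, and let $\xi_1,\dots,\xi_r\in U(Z)$. Then there
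are a good resolution $\tX'$ and effective integral cycles $l_0,\dots,l_r$ on it such that
$$h^1\big(\tX',\cO(-l_0-\textstyle\sum n_il_i)\big)=h^1\big(Z,\cL_{\sum n_i\xi_i}\big)
\qquad\text{for all } n\in\N^r.$$
\end{proposition}
\begin{proof}
Extend $\cL$ to $\cL_0\in\Pic(\tX)$, and extend each $\exp\xi_i$ to $\cL_i\in\Pic^0(\tX)$. Put
$n_0=1$ and $\cL(n)=\bigotimes_{i\geq0}\cL_i^{n_i}$. Choose $M\in L_{>0}$ such that all
$\cL_i^{-1}(-M)$ are globally generated and $(M+Z+K,E_v)\leq0$ for all $v$. Let $D_i$ be the divisor
of a general section of $\cL_i^{-1}(-M)$. Then $D=\sum_{i\geq 0} D_i$ is a disjoint union of smooth
discs transversal to $E$.

At each point of $D\cap E_v$ blow up $z_v$ times, always on the strict transform of $D$. This gives
$\rho:\tX'\to\tX$. Write $\rho^*D_i=D_i'+F_i$, where $D_i'$ is the strict transform, and set
$l_i=\rho^*M+F_i$. Then
$$\cO(-\textstyle\sum_{i\geq0}n_il_i)=\rho^*\cL(n)\otimes\cO(\sum_{i\geq0}n_iD_i').$$
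The last factor is $\rho$--nef, so its $R^1\rho_*$ vanishes. Let $\cJ$ be its direct image. We have
to compute $h^1(\cJ\otimes\cL(n))$.

Outside $D$ one has $\cJ=\cO$. Near a point where $D_i=\{x=0\}$ meets $E_v=\{y=0\}$ one has
$$\cJ=x^{-n_i}(x,y^{z_v})^{n_i}=\sum_{j=0}^{n_i}\cO\cdot(y^{z_v}/x)^j.$$
Let $\cJ'\subset\cJ$ consist of the sections which lie in $\cO(-Z)$ outside $D$. Then
$\cJ=\cO+\cJ'$ and $\cO\cap\cJ'=\cO(-Z)$, so $\cJ/\cJ'=\cO_Z$. Since $n_0=1$, the sheaf $\cJ'$
contains $\cO(D_0-Z)$, and the quotient is supported on the Stein curve $D$. The bundle
$\cL(n)(D_0-Z)$ has the same degrees as $\cO(-M-Z)$, so it has no $H^1$ by (\ref{eq:GR}). Hence
$H^1(\cJ'\otimes\cL(n))=0$. As $H^2$ of a coherent sheaf on $\tX$ vanishes, we get
$h^1(\cJ\otimes\cL(n))=h^1(Z,\cL(n))$.
\end{proof}

\subsection{Families with many integral points}

\begin{lemma}\label{lem:key}
Let $(X,o)$ be holonomic and $\cL\in\Pic(Z)$. Let $B$ be a product of copies of $\C$ and $\C^*$,
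and let $\gamma:B\to U(Z)$ be a regular map. Then the following holds for general $b\in B$. If
$\omega\in V(Z)$ factors through $\cL_{\gamma(b)}$, then $\langle\gamma(\cdot),\omega\rangle$ is
constant on $B$.
\end{lemma}
\begin{proof}
Let $k$ be the least value of $h^1(\cL_{\gamma(b)})$, and put $W=W_k(Z,\cL)\supset\gamma(B)$. We
first show that the affine hull $A$ of $\gamma(B)$ lies in $W$.

The points of $B$ whose coordinates are powers of the unit $1+\sqrt2$ are Zariski dense. Since
$\gamma$ is a Laurent polynomial, their images lie in the $\Z[\sqrt2]$--span $\Gamma$ of its
coefficients. This group is finitely generated, so $\Gamma=\sum_{i=1}^r\N\xi_i$ for some $\xi_i$. By
Propositions \ref{prop:real} and \ref{prop:semi}(a), the set $\{n:\sum n_i\xi_i\in W\}$ is
semilinear. Hence the Zariski closure of $\Gamma\cap W$ is a finite union of affine subspaces. These
lie in $W$, and one of them contains the irreducible set $\gamma(B)$. So $A\subset W$.

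Now let $b$ be any point with $h^1(\cL_{\gamma(b)})=k$, and let $\omega=st$ with
$s\in H^0(\cL_{\gamma(b)})$. On $A$ the function $h^1$, and hence also $h^0$, is constant near
$\gamma(b)$. So $s$ extends to the nearby bundles of this family. Thus the first order obstruction
$\zeta\cup s$ vanishes for every vector $\zeta$ parallel to $A$. Pairing with $t$ gives
$\langle\zeta,\omega\rangle=0$.
\end{proof}

\subsection{Squares of pencils}

\begin{proposition}\label{prop:square}
Let $z_v\geq2$ and $\omega_Z=\cL^2\otimes\cM$. Assume that there are $s_0,s_1\in H^0(Z,\cL)$ and
$t\in H^0(Z,\cM)$ such that, on $E_v$, the sections $\bar s_0,\bar s_1$ are linearly independent and
$\bar t\neq0$. Then $(X,o)$ is not holonomic.
\end{proposition}
\begin{proof}
The ideal $\cI$ of $Z-E_v$ in $Z$ has square zero. It is a line bundle on $E_v$, and
$H^1(\cI)=H^0(E_v,\omega_Z)^*$. Under the map $H^1(\cI)\to U(Z)$ we have
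$\langle\xi,\omega\rangle=\xi(\bar\omega)$.

Put $s_\tau=s_0+\tau s_1$. For general $\tau\in\C$ the section $\bar s_\tau$ has a zero at which
$\bar s_1\bar t$ does not vanish. Hence $\bar s_1^2\bar t\notin\bar s_\tau H^0(E_v,\cL\otimes\cM)$.
Solving linear equations over $\C(\tau)$ and clearing denominators, we find a polynomial map
$\tau\mapsto\xi_\tau\in H^1(\cI)$ such that
$$\xi_\tau\big(\bar s_\tau H^0(E_v,\cL\otimes\cM)\big)=0,\qquad
f(\tau):=\xi_\tau(\bar s_1^2\bar t)\not\equiv0.$$
By Serre duality on $E_v$, the first condition gives $\xi_\tau\cup s_\tau=0$ in
$H^1(\cI\otimes\cL)$, and $\xi_\tau\cup s_\tau t=0$ in $H^1(\cI\otimes\cL\otimes\cM)$. Up to sign,
these are the obstructions to lifting $s_\tau$ and $s_\tau t$ from $Z-E_v$ to sections of
$\cL_{\xi_\tau}$ and $\omega_Z\otimes\cL_{\xi_\tau}^{-1}$.

So for every $\sigma\in\C$ some $\omega_\sigma$ with $\bar\omega_\sigma=\bar s_\sigma^2\bar t$
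factors through $\cL_{\xi_\sigma}$. Since $s_\sigma=s_\tau+(\sigma-\tau)s_1$, we have
$\langle\xi_\tau,\omega_\sigma\rangle=(\sigma-\tau)^2f(\tau)$. This is not constant in $\tau$, and
Lemma \ref{lem:key} applies.
\end{proof}

\section{The classification for rational homology sphere links}

\subsection{The statement}
Let $Z$ be free. We call $\omega\in V(Z)$ \emph{good} if it has finitely many zeros and none of them
is a node. Good sections form a dense open subset of $V(Z)$. For a good $\omega$, let $H_v(\omega)$
be the part of the Cartier divisor $\dv\omega$ supported on $E_v$.

\begin{theorem}\label{th:main}
If the link of $(X,o)$ is a $\Q HS^3$, then the following are equivalent.
\begin{enumerate}
\item $\cP(\bL,\bt)$, $\cP(\bt)$ and $\cP_0(\bt)$ are rational on every resolution.
\item $\cP_0(\bt)$ is D--finite on every good resolution.
\item On every good resolution, every $W_k(Z,\cL)$ is a finite union of affine subspaces.
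\item For every free cycle $Z$ on a good resolution and every $E_v\leq Z$ one has
$(K+Z,E_v)\leq1$. In case of equality, one (equivalently, every) good section $\omega$ satisfies
$$h^0(\cO_Z(H_v(\omega)))=h^0(\cO_Z)+z_v/2.$$
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is clear. The others are proved in
\ref{ss:24}--\ref{ss:31}. Until then the link is a $\Q HS^3$. We begin with a construction and a
reformulation of (4).

\begin{bekezdes}\label{bek:split}
Let $b\mapsto\omega_b$ be a regular map from a variety $B$ to $V(Z)$. Suppose that its zero set in
$|Z|\times B$ is the disjoint union of closed sets $N^+$ and $N^-$. Use $\omega$ to glue the bundle
$\omega_Z$ on the complement of $N^-$ to the trivial bundle on the complement of $N^+$. This gives a
line bundle on $Z\times B$, hence a regular map $\gamma:B\to\Pic(Z)$. Each $\omega_b$ factors through
$\gamma(b)$, as the product of the sections $(\omega_b,1)$ and $(1,\omega_b)$. If $\omega_b$ has
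finitely many zeros, then $\gamma(b)$ is the class of the part of $\dv\omega_b$ lying in $N^+$.
\end{bekezdes}

\begin{lemma}\label{lem:cliff}
Let $Z$ be free, $E_v\leq Z$ and $(K+Z,E_v)=1$. Then a given good section satisfies the equality in
(4) if and only if the class of $H_v(\omega)$ in $\Pic(Z)$ is the same for all good $\omega$.
\end{lemma}
\begin{proof}
Let $\cL$ be the class obtained from the given section. The good sections which give the class
$\cL$ form a set $T$, and by \ref{bek:split} it is closed among the good sections. It consists of
the good products $st$ with $s\in H^0(\cL)$ and $t\in H^0(\omega_Z\otimes\cL^{-1})$. Since
$\dv s=H_v(st)$, the pair $(s,t)$ is determined by $st$ up to $H^0(\cO_Z)^*$. As $\deg\cL=z_v$,
Riemann--Roch gives
$$\dim T=h^0(\cL)+h^1(\cL)-h^0(\cO_Z)=\dim V(Z)+2\big(h^0(\cL)-h^0(\cO_Z)\big)-z_v.$$
The set $T$ contains all good sections if and only if $\dim T=\dim V(Z)$.
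\end{proof}

\subsection{The proof of $(2)\Rightarrow(4)$}\label{ss:24}
Assume that $(X,o)$ is holonomic. Lemma \ref{lem:key} has the following consequence.

\begin{bekezdes}\label{bek:const}
Let $B$ be a product of copies of $\C$ and $\C^*$, and let $\gamma:B\to\Pic(Z)$ and
$\omega:B\to V(Z)$ be regular. Assume that the $\omega_b$ span $V(Z)$, and that $\omega_b$ factors
through $\gamma(b)$ for general $b$. Then $\gamma$ is constant. Indeed, the differences
$\gamma(b')-\gamma(b'')\in U(Z)=V(Z)^*$ are annihilated by the general $\omega_b$, and these still
span $V(Z)$.
\end{bekezdes}

For any cycle $Z\geq E_v$ let $\bar V(Z,v)$ be the image of $V(Z)$ in $H^0(E_v,\omega_Z)$. Let
$\mov(Z,v)$ be the degree of the moving part of this linear system on $E_v\simeq\bP^1$ (zero if the
system is empty). We may treat the connected components of $Z$ separately, so we assume that $Z$ is
connected. For a node $q\in E_v$ of $Z$, the \emph{branch at $q$} is the connected component of
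$\overline{|Z|\setminus E_v}$ through $q$. It meets $E_v$ only at $q$, because the graph is a tree.

\medskip\noindent{\bf Step 1.} \emph{If $Z$ is free, then the class of $H_v(\omega)$ does not depend
on the good section $\omega$.}

Fix a node $q\in E_v$ and a trivialization of $\omega_Z$ at $q$. The affine space
$B=\{\omega:\omega(q)=1\}$ spans $V(Z)$. Apply \ref{bek:split}, taking for $N^+$ the zeros on the
branch at $q$. By \ref{bek:const}, the resulting bundle $\cN_q$ is independent of $\omega$. Finally,
$\cO_Z(H_v(\omega))=\omega_Z\otimes\bigotimes_q\cN_q^{-1}$.

\medskip
By Lemma \ref{lem:cliff}, it remains to prove that
\begin{equation}\label{eq:mov}
\mov(Z,v)\leq1\quad\text{for every cycle $Z$ and every $E_v\leq Z$.}
\end{equation}

\noindent{\bf Step 2.} \emph{If $z_v=1$, then $\dim\bar V(Z,v)\leq1$.}

Let $Z_i$ be the connected components of $Z-E_v$. Then
$H^1(\cO_Z)=\bigoplus_iH^1(\cO_{Z_i}(-E_v))$, and dually $V(Z)=\bigoplus_iV(Z_i+E_v)$. If
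$\dim\bar V(Z,v)\geq2$, we can therefore keep this inequality while discarding all but at most two
of the $Z_i$. Then $E_v$ contains an open set $B\simeq\C^*$ of smooth points of $Z$. Consider the
Abel map $\gamma(p)=\cO_Z(p)$ on $B$. For each $p$ there is an $\omega$ with $\omega(p)=0$ and
$\bar\omega\neq0$, and it factors through $\gamma(p)$. The differential of
$\langle\gamma,\omega\rangle$ is the $1$--form $\pm\bar\omega\neq0$. This contradicts
Lemma \ref{lem:key}.

\medskip
Suppose now that (\ref{eq:mov}) fails. Among all counterexamples on all good resolutions, choose one
with $m=z_v$ minimal. By Step 2, $m\geq2$. By \ref{ss:polar} we may assume that $Z$ is free, since
passing to a free cycle with the same $V(Z)$ changes neither $m$ nor $\mov(Z,v)$. Then
$\bar V=\bar V(Z,v)$ is a base point free subspace of $H^0(\bP^1,\cO(d))$, where
$d=(K+Z,E_v)\geq2$.

\medskip\noindent{\bf Step 3.} \emph{The codimension of $\bar V$ is at most one.}

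Put $Z'=Z-E_v$. By the sequence $0\to\omega_{Z'}\to\omega_Z\to\omega_Z|_{E_v}\to0$ and duality, the
codimension equals the dimension of the cokernel of $H^0(\cO_Z)\to H^0(\cO_{Z'})$. Write
$H^0(\cO_{Z'})=\C\oplus\mathfrak n$, where $\mathfrak n$ consists of the nilpotent elements.

In the sequence $0\to\omega_{E_v}\to\omega_Z\to\omega_Z|_{Z'}\to0$ we have $H^0(\omega_{E_v})=0$, and
$H^1(\omega_{E_v})\to H^1(\omega_Z)$ is injective. Hence $V(Z)=H^0(Z',\omega_Z|_{Z'})$. So for
$\phi\in\mathfrak n$ and $\omega\in V(Z)$, the product $\phi\omega$ is a well defined element of
$V(Z)$.

Suppose that $\phi\in\mathfrak n$ is nonzero at the generic point of $E_v$. Then it has some order
$j$ along $E_v$ with $1\leq j\leq m-2$. The space $\phi V(Z)$ lies in $V(Z-jE_v)$, and its image in
$\bar V(Z-jE_v,v)$ is $\bar V$ multiplied by the leading coefficient of $\phi$. So
$\mov(Z-jE_v,v)\geq d$, which contradicts the minimality of $m$. Thus every $\phi\in\mathfrak n$ is
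zero at the generic point of $E_v$, and $\phi\omega\in V(Z-(m-1)E_v)$.

Fix a good $\omega$, and consider the linear map $\mathfrak n\to\bar V(Z-(m-1)E_v,v)$ induced by
$\phi\mapsto\phi\omega$. By Step 2 its target has dimension $\leq1$. If $\phi$ is in the kernel, then
the section $\phi\omega$ of $\omega_Z$ is zero near every point of $E_v$ which is not a node. In
particular, it is zero near the zeros of $\omega$ on $E_v$. Hence $(\phi\omega)/\omega$ is a regular
function on $Z$ near $E_v$, and it lifts $\phi$ to $H^0(\cO_Z)$. This proves the claim.

\medskip\noindent{\bf Step 4.} \emph{The individual zeros of $\omega$ on $E_v$ have constant class.}

The map $\bar V\to\cO(d)/\mathfrak m_p^2\cO(d)$ is onto for all but at most two points $p\in E_v$.
This is clear if $\bar V$ is complete. If $\bar V=\ker\lambda$, then surjectivity fails at $p$ exactly
when $\lambda$ lies on the tangent line at $p$ of the rational normal curve of degree $d$. These lines
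are disjoint for $d\geq3$, and at most two of them pass through a point for $d=2$.

Choose a coordinate $x$ on $E_v$ such that the exceptional points are among $0,\infty$, and view each
$\bar\omega$ as a polynomial in $x$. Set
$$B=\{(p,\omega)\in\C^*\times V(Z)\,:\,\bar\omega(p)=0,\ \bar\omega'(p)=1\}.$$
These equations are given by a surjection of free $\C[p^{\pm1}]$--modules, whose kernel is free. So
$B\simeq\C^*\times\C^a$. A general $\bar\omega$ has $d$ simple zeros in $\C^*$, so the forms
occurring in $B$ span $V(Z)$. Write $\bar\omega=(x-p)r$ with $r\in H^0(\cO(d-1))$ and $r(p)=1$.

On the open set $B_0$ where $p$ is not a node, apply \ref{bek:split} with $N^+$ given by the point
$p$. We get $\gamma:B_0\to\Pic(Z)$, and we claim that it extends to $B$. For a node $q\in E_v$, let
$B_q$ be the open set where $r(q)\neq0$ and $p$ is not a node other than $q$. Over $B_q$ let $N^+$
consist of $p$ and the zeros on the branch at $q$. Let $N^-$ consist of the zeros of $r$ and the
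zeros on the other branches. These sets are closed and disjoint, so they define a regular map
$\gamma_q$ on $B_q$. On $B_0\cap B_q$ we have $\omega(q)\neq0$, hence $\gamma_q=\gamma\otimes\cN_q$ by
Step 1. Since $B_0$ and the $B_q$ cover $B$, the claim follows. By \ref{bek:const}, $\gamma$ is
constant. Let $\cL$ be its value.

\medskip
We can now finish the proof. The bundle $\cL$ has degree one on $E_v$, and it has sections whose zero
on $E_v$ moves. So two of its sections are independent on $E_v$. Since $d\geq2$, the divisor of a
general $\omega$ has the form $H_1+H_2+H'$, with $\cO_Z(H_1)\simeq\cO_Z(H_2)\simeq\cL$ and $H'$ an
effective Cartier divisor. Proposition \ref{prop:square} with $\cM=\cO_Z(H')$ shows that $(X,o)$ is
not holonomic. This contradiction proves (\ref{eq:mov}). \qed

\subsection{The proof of $(4)\Rightarrow(3)$}
The space $G=H^1(\cO_{\tX})$ does not depend on the resolution, and it maps onto every $U(Z)$. Fix an
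irreducible closed set $S\subset G$ with affine hull $A$. For a cycle $Z$ and $\cL\in\Pic(Z)$ define
the excess
$$\ex(Z,\cL)=\min_{\xi\in S}h^0(Z,\cL_\xi)-\min_{\xi\in A}h^0(Z,\cL_\xi)\geq0.$$
It is unchanged if we replace $h^0$ by $h^1$. It suffices to show that the excess always vanishes.
Indeed, if $S$ is the preimage of a component of $W_k(Z,\cL)$, then $A$ maps into $W_k(Z,\cL)$, and
so $S=A$.

Below, $\xi$ denotes a general point of $S$. The conditions we impose on $\xi$ are constructible, so
each of them either holds or fails on a dense open subset of $S$. For $E_v\leq Z$ there are two
reduction steps.
\begin{enumerate}
\item[(i)] If all sections of $\cL_\xi$ vanish on $E_v$, then
$\ex(Z,\cL)\leq\ex(Z-E_v,\cL(-E_v))$.
\item[(ii)] If all sections of $\omega_Z\otimes\cL_\xi^{-1}$ vanish on $E_v$, then
$\ex(Z,\cL)\leq\ex(Z-E_v,\cL)$.
\end{enumerate}
For (i), note that $h^0(Z-E_v,\cL_\eta(-E_v))\leq h^0(Z,\cL_\eta)$ for all $\eta\in A$, with equality
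for $\eta=\xi$. Statement (ii) is its Serre dual. Call a pair with $Z>0$ \emph{irredundant} if neither
step applies. In that case some section of $\omega_Z$ with finitely many zeros factors through
$\cL_\xi$, so $Z$ is a polar cycle.

Suppose that some pair has positive excess. Then some irredundant pair does too. Among such pairs on
all good resolutions, choose $(Z,\cL)$ for which $(\dim V(Z),-\chi(Z))\in\N^2$ is lexicographically
minimal.

\emph{Claim: for each singular point $p$ of the scheme $Z$, both $\cL_\xi$ and
$\omega_Z\otimes\cL_\xi^{-1}$ have a section which does not vanish at $p$.}

Suppose not, and blow up $p$. Then $E_p\leq Z^\#$. By (\ref{eq:sharp}), the sections of both bundles
on $Z^\#$ are pulled back from $Z$. So $(Z^\#,\rho^*\cL)$ has the same excess, and (i) or (ii) applies
to $E_p$. Continuing the reduction, we reach an irredundant pair of positive excess on a cycle
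$Z'\leq Z^\#-E_p$. We have $V(Z')\subset V(Z)$, so $V(Z')=V(Z)$ by minimality. Thus $Z'$ is the polar
cycle of $V(Z)$ on the blow--up. Since $Z'\neq Z^\#$, Lemma \ref{lem:polar}(b) gives
$\chi(Z')>\chi(Z)$. This contradicts minimality and proves the claim.

By the claim and Lemma \ref{lem:polar}(c), $Z$ is free. The claim at the finitely many nodes also
shows that a good section $\omega=st$ factors through $\cL_\xi$. By (4), $\omega$ has at most one
zero on each $E_v$, and it is simple. Hence $\dv s$ is the sum of the $H_v(\omega)$ over those $v$
with $\deg\cL|_{E_v}=1$. By (4) and Lemma \ref{lem:cliff}, its class $\cL_\xi$ does not depend on
$\xi$. So $S$ maps to a single point of $U(Z)$, and therefore so does $A$. This gives
$\ex(Z,\cL)=0$, a contradiction. \qed

\subsection{The proof of $(3)\Rightarrow(1)$}\label{ss:31}
By Proposition \ref{prop:semi}(b) we have to show that $l'\mapsto h^1(\cO_{\tX}(-l'))$ is semilinear
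on $\cS'$. This function is preserved by pull--back, so we may assume that $\tX$ is good. Take $Z$ and
$N$ as in Lemma \ref{lem:face}. The cone $\cS'$ is a finite disjoint union of sets
$l_0'+\sum_{v\in I}\N E_v^*$, where the $E_v^*$--coefficient of $l_0'$ is $N$ for $v\in I$ and is less
than $N$ otherwise. For $v\in I$ the bundle $\cO(-E_v^*)$ has degree zero on the components of $Z^I$,
so its restriction is $\exp\xi_v$ for some $\xi_v\in U(Z^I)$. Hence
$$h^1\big(\cO_{\tX}(-l_0'-\textstyle\sum_{v\in I} n_vE_v^*)\big)=
h^1\big(Z^I,\cO(-l_0')_{\sum n_v\xi_v}\big).$$
By (3), each level set of this bounded function is a Boolean combination of the solution sets in
$\N^I$ of complex linear systems. For integer unknowns such a system is equivalent to a rational
one. So the level sets are semilinear. \qed

\subsection{Applications}\label{ss:appl}

\begin{remark}\label{rem:finite}
Fix a good resolution $\tX$ with $\min_{L_{>0}}\chi=-\nu\leq0$. Then it is enough to test (4) on the
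resolutions obtained from $\tX$ by at most $\nu$ blow--ups. Indeed, let $Z$ be free on any good
resolution. Starting from $\tX$, blow up singular base points of $V(Z)$ as long as there are any. By
Lemma \ref{lem:polar} this stops after at most $\nu$ steps, with a polar cycle $Z_1$. On a common
blow--up, the polar cycle of $V(Z)$ is obtained from both $Z$ and $Z_1$ by iterating the operation
$\#$. By (\ref{eq:sharp}), this operation affects neither freeness nor the conditions in (4).
\end{remark}

\begin{corollary}
An elliptic singularity with $\Q HS^3$ link has rational series $\cP(\bL,\bt)$, $\cP(\bt)$ and
$\cP_0(\bt)$ on every resolution.
\end{corollary}
\begin{proof}
If $Z$ is free, then $\sum z_v(K+Z,E_v)=-2\chi(Z)\leq0$. So all the terms vanish, and (4) holds.
\end{proof}

\begin{corollary}
Let a good resolution graph be a tree of rational curves. Let $Z$ be a cycle with $(Z_1,Z_2)\geq2$
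for all decompositions $Z=Z_1+Z_2$ with $Z_i>0$. Assume that some $E_v\leq Z$ has
$(K+Z,E_v)\geq2$, or has $(K+Z,E_v)=1$ and $z_v$ odd. Then no singularity with this graph is
holonomic. This applies whenever some vertex has valency $\kappa_v\geq4-E_v^2$.
\end{corollary}
\begin{proof}
By \cite[Theorem 3.3]{CFHR}, a cycle satisfying this $2$--connectedness condition is either free or
isomorphic to $\bP^1$. So (4) fails. For the last statement, let $Z$ be the sum of $2E_v$ and the
neighbours of $E_v$. Each $(Z_1,Z_2)$ is then either $E_v^2+\kappa_v$ or a positive even number, and
$(K+Z,E_v)=E_v^2+\kappa_v-2$.
\end{proof}

\begin{corollary}\label{cor:hyp}
Let $(X,o)$ be Gorenstein of multiplicity $e$, with arbitrary link. Suppose that its general
hyperplane section has $r$ branches and delta invariant $\delta$. If $(X,o)$ is holonomic, then
$2\delta\leq3e+r$. If in addition the link is a $\Q HS^3$, then $2\delta\leq3e$.

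In particular, a holonomic hypersurface singularity has $e\leq5$, and $e\leq4$ if its link is a
$\Q HS^3$.
\end{corollary}
\begin{proof}
Take a good resolution on which the maximal ideal generates $\cO(-M)$, with $M=\sum m_vE_v$. Let
$\omega_0$ be a Gorenstein form, with divisor $-Z_K=-\sum k_vE_v$. The strict transform of a general
hyperplane section $\{g=0\}$ consists of $r$ transversal discs, meeting curves $E_{v(i)}$. On the
$i$--th disc the generator $\omega_0/dg$ of the dualizing sheaf of $\{g=0\}$ has a pole of order
$k_{v(i)}+m_{v(i)}$. These orders add up to $2\delta$, and the $m_{v(i)}$ add up to $e$. Hence
$$\sum_{i=1}^r(k_{v(i)}-2m_{v(i)})=2\delta-3e.$$
Let $Z=\max(Z_K-2M,0)$, $\cL=\cO_Z(-M)$ and $\cM=\cO_Z(Z-Z_K+2M)$, so that
$\omega_Z=\cL^2\otimes\cM$. Let $v=v(i)$ have $z_v>0$. Then $\cL$ is globally generated and has
positive degree on $E_v$, and the canonical section of $\cM$ is nonzero on $E_v$. So $z_v\geq2$ is
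excluded by Proposition \ref{prop:square}. Moreover $\mov(Z,v)\geq2$, so for a $\Q HS^3$ link $z_v=1$
is excluded by (\ref{eq:mov}). This gives the two inequalities. For a plane curve one has
$2\delta\geq e(e-1)$ and $r\leq e$.
\end{proof}

\begin{example}
The germ $x^4+y^5+z^5=0$ has a $\Q HS^3$ link, and its fundamental cycle has $\chi=-2$. We show that
it satisfies (4). So the bound $e\leq4$ is sharp, and the class described by Theorem \ref{th:main}
contains germs which are neither rational nor elliptic.

For the weights $(5,4,4)$ the Gorenstein form $\omega_0$ has weight $-7$. So the forms in
$\mathfrak m^2\omega_0$ are holomorphic on $\tX$. Let $Z$ be free. Then $V(Z)$ is represented by
$V\omega_0$, where $V$ is a space of affine linear polynomials. The zeros of a general section of
$\omega_Z$ on $|Z|$ are simple and avoid any given finite set. So their number is at most the number
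of branches of $\{g=0\}$, for general $g\in V$, which are not common to all elements of $V$.

There are no such branches if $V$ contains a unit or if $\dim V=1$. Otherwise
$g=\alpha x+\ell(y,z)$ with $\ell\neq0$. Let $w$ be a second linear coordinate in the $(y,z)$--plane.
If $\ell$ does not divide $y^5+z^5$, then the curve has principal part $x^4+cw^5$ with $c\neq0$, and
it is irreducible. If it does, then $V=\langle x,\ell\rangle$. The curve then consists of the fixed
line $x=\ell=0$ and one branch with principal part $x^3+cw^4$. In all cases $\omega_Z$ has total degree
$\leq1$ on $|Z|$. When the degree is one, $\cO_Z(H_v(\omega))=\omega_Z$, and (4) holds by
Lemma \ref{lem:cliff}.
\end{example}

\section{The series of a fixed resolution}\label{s:fixed}

\subsection{Resolutions of $x^2=y^5+z^{11}$}\label{ss:Briesk}
The blow--up of this germ with weights $(5,2,1)$ is a resolution $\tX_0$. In the chart $x=z^5x_1$,
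$y=z^2y_1$ it is given by $x_1^2=y_1^5+z$. The exceptional curve $C$ is the rational curve of
arithmetic genus two with the single cusp $x_1^2=y_1^5$. Its smooth locus is the affine line with
coordinate $c=y_1^2/x_1$, whose points we denote by $[c]$. The divisor of $z$ shows that
$\cO_C(-C)=\cO_C([0])$. So $C^2=-1$ and $\cP=\cP_0$.

The forms $dc$ and $d(c^3)$ are a basis of $H^0(\omega_C)$, and $\omega_C=\cO_C(2[0])$. By Abel's
theorem, integration identifies $\Pic^0(C)$ with $\C^2$, and it sends $[c]-[0]$ to
$\theta(c)=(c,c^3)$. The curve $\Theta=\theta(\C)$ satisfies $\Theta=-\Theta$ and contains no line.
Obtaining an irrational series from the additive Jacobian of a singular curve is the idea of
\cite{CHR}.

Let $\bc=(c_1,\dots,c_k)$ be distinct nonzero numbers. Let $\rho:\tX_{\bc}\to\tX_0$ be the blow--up
of the points $[c_j]$, with new curves $F_j$. For $n\in\N^k$ put $\xi(n)=\sum n_j\theta(c_j)$.

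\begin{proposition}\label{prop:fixed}
If $\xi(\N^k)\cap\Theta$ is finite, then the Poincar\'e series of $\tX_{\bc}$ is rational. Otherwise
it is not D--finite.
\end{proposition}
\begin{proof}
The elements of $\cS$ are the cycles $l=a\rho^*C+\sum n_jF_j$, where $a=d+\sum n_j$ and
$(d,n)\in\N^{k+1}$. The cohomology of $\cO(-l)$ is that of
$\cO_{\tX_0}(-aC)\prod_j\mathfrak m_{[c_j]}^{n_j}$. Filter this sheaf by the order along $C$. The
deep terms have no $H^1$ by (\ref{eq:GR}). The $i$--th quotient is
$$\cM_i=\cO_C\big((a+i)[0]-\textstyle\sum_j\max(n_j-i,0)[c_j]\big),\qquad
\deg\cM_i=d+i+\sum_j\min(n_j,i).$$
Discard the finitely many pairs with $d+\sum n_j\leq1$. For all the others and for $i\geq1$, either
$\deg\cM_i\geq3$, or $\deg\cM_i=2$ and $\cM_i\not\simeq\omega_C$. So
$h^1(\cO(-l))=h^1(C,\cM_0)$.

The bundle $\cM_0$ is $\cO_C(d[0])$ twisted by $-\xi(n)$. Its $h^1$ vanishes for $d\geq3$. For $d=0$
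and $d=2$ it depends only on whether $\xi(n)=0$. For $d=1$ it equals $1$ if $\xi(n)\in\Theta$, and $0$
otherwise. Since $\Theta$ contains no line, $\xi^{-1}(\Theta)$ is semilinear if and only if
$\xi(\N^k)\cap\Theta$ is finite. Now apply Proposition \ref{prop:semi}.
\end{proof}

\begin{example}\label{ex:two}
Take $\bc=(-1,2)$. For every integer $u\geq2$, the pair $n=((u^3-4u)/3,\,(u^3-u)/6)$ satisfies
$\xi(n)=\theta(u)$. So two blow--ups already give a series which is not D--finite.
\end{example}

\begin{example}
The double point
$$x^2=(y^5+z^{11})\big((y-z^2)^2-z^7\big)\big((4y-z^2)^2-z^7\big)$$
has no resolution with D--finite $\cP_0(\bt)$.

Its blow--up with weights $(9,2,1)$ has the chart
$x_1^2=(y_1^5+z)((y_1-1)^2-z^3)((4y_1-1)^2-z^3)$, and its only singularities are two $A_2$ points.
Resolving them gives the minimal resolution. Its exceptional curve $E$ consists of the curve $C$
above, now with $C^2=-5$, and four $(-2)$--curves $F_c$, $c\in\{\pm1,\pm2\}$. The curve $F_c$ meets
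$F_{-c}$, and it meets $C$ at $[c]$. The divisor of $z$ is $E$ plus a disc through $[0]$.

Let $\bc=(-1,2)$, and take $N$ as in Lemma \ref{lem:face}. For $n\in\N^2$ put
$$m_{c_j}=N+2n_j,\qquad m_{-c_j}=N+n_j,\qquad l(n)=\big(1+\textstyle\sum_c m_c\big)E+\sum_c m_cF_c.$$
The bundle $\cO(-l(n))$ has degree $\geq N$ on each $F_c$. On $C$ it is $\cO_C([0])$ twisted by
$-\xi(n)$, and its twists by $\cO(-iC)$, $i\geq1$, have degree $\geq6$ there. By
Lemma \ref{lem:face}, $h^1(\cO(-l(n)))$ is the characteristic function of $\xi^{-1}(\Theta)$. By
Example \ref{ex:two} this is not semilinear. The same holds after pull--back to any other resolution,
so Proposition \ref{prop:semi}(a) applies.
\end{example}

\subsection{Undecidability}

\begin{theorem}
No algorithm decides, for a given tuple $\bc$ of distinct nonzero algebraic numbers, whether the
Poincar\'e series of the resolution $\tX_{\bc}$ of $x^2=y^5+z^{11}$ is rational.
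\end{theorem}
\begin{proof}
No algorithm decides whether an integral polynomial $F$ has an integral zero \cite{Ma}. From $F$ we
construct a tuple $\bc$, stable under $c\mapsto-c$, such that the group $\Gamma=\xi(\N^k)$ meets
$\Theta$ in a finite set if and only if $F$ has no integral zero. By Proposition \ref{prop:fixed} this
is enough.

\medskip\noindent{\bf Step 1.} \emph{A group which encodes $F$.}
By introducing unknowns for products, replace $F=0$ with a system of equations of degree $\leq2$ in
$u_1,\dots,u_{q-1}$. Add an unknown $u_q$ which does not occur in them. Turn each equation into a
cubic form using a further unknown $u_0$, and add the equations $u_i=u_0^2u_i$ for $0\leq i\leq q$.
Call this system $\Sigma$. Its nonzero solutions have $u_0=\pm1$. So $\Sigma$ has infinitely many
integral solutions if $F$ has an integral zero, and only the zero solution otherwise.

Let $\tau_0,\dots,\tau_q$ be indeterminates. Let $\Gamma_0\subset\Q(\tau)^2$ consist of the pairs
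$$\Big(\sum_iu_i\tau_i,\ \sum_{i,j,h}u_{ijh}\tau_i\tau_j\tau_h\Big),$$
where the integers $u_i$ and $u_{ijh}$ (symmetric in the indices) satisfy the linear equations
obtained from $\Sigma$ by replacing $u_iu_ju_h$ with $u_{ijh}$. Such a pair lies on $\Theta$ if and
only if $u_{ijh}=u_iu_ju_h$ for all indices. So $\Gamma_0\cap\Theta$ corresponds to the integral
solutions of $\Sigma$. Compute finitely many generators $(a_\alpha,b_\alpha)$ of $\Gamma_0$.

\medskip\noindent{\bf Step 2.} \emph{Generators on $\Theta$.}
Let $T_\alpha\subset\mathbb A^5$ be given by $\sum_jc_{\alpha j}=a_\alpha$ and
$\sum_jc_{\alpha j}^3=b_\alpha$. It is a cubic hypersurface in a hyperplane. It is absolutely
irreducible, since its part at infinity is the smooth Clebsch cubic surface. We work in the function
field of $\prod_\alpha T_\alpha$ over $\Q(\tau)$, and we let $\bc$ consist of the distinct nonzero
elements $\pm c_{\alpha j}$. Then $\Gamma\supset\Gamma_0$. We claim that
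\begin{equation}\label{eq:new}
\Gamma\cap\Theta=(\Gamma_0\cap\Theta)\cup\{\pm\theta(c_{\alpha j})\}_{\alpha,j}.
\end{equation}

Let $\sum n_{\alpha j}\theta(c_{\alpha j})\in\Theta$. If $n_{\alpha j}$ is independent of $j$ for
every $\alpha$, then the point is in $\Gamma_0$. Otherwise fix an $\alpha$ for which this fails, and
drop it from the notation. Let $K'$ be the function field of the other factors over $\Q(\tau)$. For
some $e,e'\in K'$, the polynomial $(\sum n_jc_j+e)^3-\sum n_jc_j^3-e'$ vanishes on $T$. So on the
hyperplane $\sum c_j=a$ it is a constant multiple of $\sum c_j^3-b$. Comparing cubic terms gives
$$\big(\textstyle\sum n_jc_j\big)^3=\sum\mu_jc_j^3\quad\text{on the hyperplane }\sum c_j=0$$
for some $\mu_j\in K'$, and the left side is nonzero.

On this hyperplane the five squares $c_j^2$ are linearly independent. So the first derivatives of the
right side span a space of dimension $\min(4,\#\{j:\mu_j\neq0\})$. For the left side this dimension is
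one. Hence $\sum n_jc_j=\mu c_i$ on the hyperplane, for some $i$ and some integer $\mu\neq0$. Our point
therefore has the form $\mu\theta(c_i)+(e_1,e_2)$ with $e_1,e_2\in K'$. Since $c_i$ is transcendental
over $K'$, the equation $(\mu c_i+e_1)^3=\mu c_i^3+e_2$ forces $\mu=\pm1$ and $e_1=e_2=0$. This proves
(\ref{eq:new}).

\medskip\noindent{\bf Step 3.} \emph{Specialization.}
The set $\xi^{-1}(\Theta)$ and the fibres of $\xi$ depend only on which rational polynomials of degree
$\leq3$ vanish at $\bc$. We show that some tuple of algebraic numbers satisfies exactly the same
relations of degree $\leq3$.

Let $P\subset\Q[\bc]$ be the span of the monomials of degree $\leq3$, and let
$\Q[w_1,\dots,w_s]\subset\Q[\bc]$ be a Noether normalization. Each nonzero element of $P$ divides its
norm, which is a nonzero polynomial in $w$ of bounded degree. Choose algebraic values of the $w_i$
which satisfy no rational polynomial relation of that degree. Extend this choice to a homomorphism
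$\Q[\bc]\to\overline\Q$. It is injective on $P$, as required.

The relations of degree $\leq3$ can be computed from the equations of the $T_\alpha$. So such a tuple
is found by enumerating the tuples of algebraic numbers. Its entries are again distinct, nonzero and
stable under sign change, since these are linear conditions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J. P. Bell and S. Chen, \emph{Power series with coefficients from a finite set},
J. Combin. Theory Ser. A 151 (2017), 241--253.

\bibitem{CDG} A. Campillo, F. Delgado and S. M. Gusein-Zade, \emph{Poincar\'e series of a rational
surface singularity}, Invent. Math. 155 (2004), 41--53.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and
surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem{CHR} S. D. Cutkosky, J. Herzog and A. Reguera, \emph{Poincar\'e series of resolutions of
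surface singularities}, Trans. Amer. Math. Soc. 356 (2004), 1833--1874.

\bibitem{CS} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear
systems}, Ann. of Math. 137 (1993), 531--559.

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, \emph{Rational sets in commutative monoids},
J. Algebra 13 (1969), 173--191.

\bibitem{GS} S. Ginsburg and E. H. Spanier, \emph{Semigroups, Presburger formulas, and languages},
Pacific J. Math. 16 (1966), 285--296.

\bibitem{Li} L. Lipshitz, \emph{D--finite power series}, J. Algebra 122 (1989), 353--373.

\bibitem{Ma} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{NNI} J. Nagy and A. N\'emethi, \emph{The Abel map for surface singularities I. Generalities
and examples}, arXiv:1809.03737.

\bibitem{NNIII} J. Nagy and A. N\'emethi, \emph{The Abel map for surface singularities III. Elliptic
germs}, arXiv:1902.07493.

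\bibitem{NNcusp} J. Nagy and A. N\'emethi, \emph{Motivic Poincar\'e series of cusp surface
singularities}, arXiv:1907.12035.

\bibitem{NNO} J. Nagy, A. N\'emethi and T. Okuma, \emph{Normal reduction number of normal surface
singularities}, arXiv:2108.12274.

\bibitem{N1} A. N\'emethi, \emph{Poincar\'e series associated with surface singularities},
arXiv:0710.0987.

\bibitem{N2} A. N\'emethi, \emph{The cohomology of line bundles of splice--quotient singularities},
Adv. Math. 229 (2012), 2503--2524.

\bibitem{OWY} T. Okuma, K.-i. Watanabe and K. Yoshida, \emph{Good ideals and $p_g$--ideals in
two--dimensional normal singularities}, arXiv:1407.1590.

\end{thebibliography}

\end{document}
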